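\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\phi}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Proper F\o lner sequences, finite operators and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of a theorem of Lled\'o and Yakubovich:
a Hilbert space operator is finite in the sense of Williams exactly when
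it has a proper F\o lner sequence or a non-zero finite dimensional
reducing subspace. We express both finiteness and the existence of a
proper F\o lner sequence as convex conditions on density operators. The
theorem then follows by taking arithmetic means. The proof starts from
the definitions and uses neither amenable traces nor estimates for almost
orthogonal projections. It also yields their theorems on strongly
non-F\o lner operators and on essentially hyponormal operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Amenability of a discrete group can be tested with almost invariant
finite sets, as in F\o lner's condition, or with almost invariant
probability measures, as in Reiter's condition. Measures have the
advantage of forming a convex set. Day \cite{Day} obtained them from an
invariant mean by a convexity argument, and Namioka \cite{Namioka}
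recovered F\o lner sets as their level sets. Connes
\cite{Connes} carried these ideas over to operator algebras, with finite
rank projections in the place of finite sets.

Throughout, $\cH$ is a complex separable Hilbert space of infinite
dimension, $\cL(\cH)$ is its algebra of bounded operators, and
$[A,B]=AB-BA$. Projections are orthogonal. The operator, trace and
Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.
For $T\in\cL(\cH)$ and a finite rank projection $P\ne0$ we write, as in
\cite{LY},
\[
 \phi(T,P)=\frac{\|[T,P]\|_2}{\|P\|_2}\,.
\]

\begin{definition}
A \emph{F\o lner sequence} for $T$ consists of finite rank projections
$P_n\neq0$ with $\phi(T,P_n)\to0$. It is \emph{proper} if the $P_n$
increase strongly to $\one$. The operator $T$ is \emph{strongly
non-F\o lner} if $\inf_P\phi(T,P)>0$ or, what is the same, if it has no
F\o lner sequence.
\end{definition}

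A seemingly unrelated class of operators arose in Williams' work on
commutators \cite{Williams}. It is defined through the numerical range
$W(A)=\{\ip{Ax}{x}:\|x\|=1\}$.

\begin{definition}
An operator $T$ is \emph{finite} if $0\in\overline{W([T,X])}$ for every
$X\in\cL(\cH)$. It is \emph{finite block reducible} if it commutes with
a non-zero projection of finite rank.
\end{definition}

Lled\'o and Yakubovich connected the two definitions in
\cite[Theorem~4.1]{LY}:
\begin{quote}
\emph{the finite operators are precisely those that are finite block
reducible or admit a proper F\o lner sequence.}
\end{quote}
(On a finite dimensional space every operator has all three properties,
since commutators have trace zero and one may take $P_n=\one$.)

Their proof first uses a theorem of Williams to obtain an amenable trace
on $C^*(T,\one)$, and then a theorem of Connes and B\'edos
\cite{Connes,Bedos} to obtain a F\o lner sequence. The task that remains
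is to make this sequence proper, and the hard case is that of bounded
ranks. There they study weak limits of isometries onto the ranges, select
almost orthogonal projections and estimate the projection onto their
joint span \cite[Lemmas~3.3, 3.4 and Proposition~3.7]{LY}. A further step
turns projections of large rank into an exhaustive sequence
\cite[Proposition~2.2]{LY}. The survey \cite{ALY} follows the same route,
and we know of no other published proof. For related later results see
\cite[Section~4]{ALLW} and \cite[Section~2]{GLS}.

Our purpose is to show that the problem of bounded ranks disappears if
one averages \emph{before} passing to projections. A finite operator
almost commutes with suitable density operators. Their arithmetic means,
along a subsequence, converge to a compact operator $K\ge0$ that commutes
with $T$. If $K\ne0$, one of its eigenspaces is a finite dimensional
reducing subspace. If $K=0$, the means have small operator norm. Any
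given finite dimensional subspace can then be put into their top
eigenspace at a small cost, and so the level projections contain it. The
outside results needed are textbook ones: the Hahn--Banach,
Toeplitz--Hausdorff and Banach--Saks theorems, and the basic theory of
compact operators.

Several ingredients are adaptations of known ideas. Lemma~\ref{lem:HB} is
a form of Day's argument, applied directly to numerical ranges.
Lemma~\ref{lem:level} is the Namioka--Connes level set argument, combined
with a variant of the Powers--St\o rmer inequality \cite{PS}. The Reiter
and F\o lner conditions for unitary representations were studied by Bekka
\cite{Bekka}, and the use of a compact operator in the commutant is
familiar from the theory of weak mixing. What this article adds is the
convex criterion for properness in Proposition~\ref{prop:flat} and its
combination with averaging in Proposition~\ref{prop:mean}.

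In Section~\ref{sec:basic} we translate the F\o lner conditions into
conditions on densities. Section~\ref{sec:NF} contains the averaging
argument and the structure theorem \cite[Theorem~3.2]{LY}. In
Section~\ref{sec:finite} we prove the theorem on finite operators stated
above. Section~\ref{sec:hypo} applies the criterion to essentially
hyponormal operators and recovers \cite[Theorem~5.1]{LY}.

\section{Basic properties of almost commuting densities}\label{sec:basic}

By a \emph{density} we mean a positive operator of finite rank and trace
one. The densities on $\cH$ form a convex set $\cD$.

\begin{definition}
A sequence $\{\rho_n\}\subset\cD$ is a \emph{Reiter sequence} for $T$ if
$\|[T,\rho_n]\|_1\to0$. We call it \emph{flat} if also $\|\rho_n\|\to0$.
\end{definition}

A projection $P$ of rank $r\ge1$ gives the density $P/r$, of norm $1/r$.
Since $[T,P]$ has rank at most $2r$,
\begin{equation}\label{eq:easy}
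 \|[T,P/r]\|_1\le\frac{\sqrt{2r}}{r}\,\|[T,P]\|_2=\sqrt2\,\phi(T,P).
\end{equation}
The next lemma goes in the opposite direction.

\begin{lemma}\label{lem:level}
Let $\|T\|\le1$, let $\sigma\ne0$ be a positive operator of finite rank,
and let $E_t$ be its spectral projection for the interval $(t,\infty)$.
Then there is a $t$ with $0<t<\|\sigma\|$ and
\[
 \phi(T,E_t)^6\le16\,\frac{\|[T,\sigma]\|_1}{\Tr\sigma}\,.
\]
\end{lemma}

\begin{proof}
We may assume that $\Tr\sigma=1$. Put $h=\sigma^{1/2}$ and $C=[T,h]$, so
that $\|h\|_2=1$. It suffices to prove
\begin{align}
 \phi(T,E_t)^2&\le2\|C\|_2\quad\text{for some }t\in(0,\|\sigma\|),
 \label{eq:level}\\
 \|C\|_2^3&\le2\|[T,\sigma]\|_1.\label{eq:root}
\end{align}

Let $(T_{ij})$ be the matrix of $T$ in an orthonormal basis of
eigenvectors of $h$, with eigenvalues $\lambda_i$. The $(i,j)$ entry of
$[T,E_t]$ is $\pm T_{ij}$ if exactly one of $\lambda_i^2,\lambda_j^2$
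exceeds $t$, and is zero otherwise. By the Cauchy--Schwarz inequality,
\[
 \int_0^{\|\sigma\|}\|[T,E_t]\|_2^2\,dt
 =\sum_{i,j}|\lambda_i^2-\lambda_j^2|\,|T_{ij}|^2
 \le\|Th-hT\|_2\,\|Th+hT\|_2\le2\|C\|_2 .
\]
Since $\int_0^{\|\sigma\|}\|E_t\|_2^2\,dt=\Tr\sigma=1$, this gives
\eqref{eq:level}.

Next take a singular value decomposition of $C$: finite orthonormal
families $\{e_k\}$, $\{f_k\}$ with $Ce_k=s_kf_k$, $C^*f_k=s_ke_k$,
$s_k\ge0$ and $\sum_k s_k^2=\|C\|_2^2$. Put
\[
 a_k=\ip{he_k}{e_k}+\ip{hf_k}{f_k},\qquad
 b_k=\ip{ThT^*f_k}{f_k}+\ip{T^*hTe_k}{e_k}.
\]
From $[T,\sigma]=Ch+hC$ we get $\ip{[T,\sigma]e_k}{f_k}=s_ka_k$.
By orthonormality,
\[
 \sum_k s_ka_k\le\|[T,\sigma]\|_1,\qquad
 \sum_k b_k^2\le\big(\|ThT^*\|_2+\|T^*hT\|_2\big)^2\le4 .
\]
The Cauchy--Schwarz inequality in $\cH\oplus\cH$ gives
\[
 s_k=\ip{h^{1/2}e_k}{h^{1/2}T^*f_k}-\ip{h^{1/2}Te_k}{h^{1/2}f_k}
 \le\sqrt{a_kb_k}\,.
\]
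Thus $s_k^3\le(s_ka_k)\,b_k$, and H\"older's inequality yields
\[
 \|C\|_2^2\le\sum_k(s_ka_k)^{2/3}(b_k^2)^{1/3}
 \le\|[T,\sigma]\|_1^{2/3}\,4^{1/3},
\]
which is \eqref{eq:root}.
\end{proof}

Estimates like \eqref{eq:root} are known with a better exponent; see
\cite[Lemma~2.4]{Ricard}. The direct argument above avoids a reduction to
unitary operators.

All the properties of $T$ that we consider are unchanged when $T$ is
multiplied by a positive number. Hence \eqref{eq:easy} and
Lemma~\ref{lem:level} have the following consequence.

\begin{corollary}\label{cor:reiter}
An operator has a F\o lner sequence if and only if it has a Reiter
sequence.
\end{corollary}

We now show that properness corresponds to flatness.

\begin{proposition}\label{prop:flat}
An operator $T\in\cL(\cH)$ has a proper F\o lner sequence if and only if
it has a flat Reiter sequence.
\end{proposition}

\begin{proof}
If $\{P_n\}$ is a proper F\o lner sequence, then $\rank P_n\to\infty$, and
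$\{P_n/\rank P_n\}$ is a flat Reiter sequence by \eqref{eq:easy}.

Conversely, let $\{\rho_n\}$ be a flat Reiter sequence and assume
$\|T\|\le1$. Fix a finite rank projection $Q\ne0$, write
$Q^\perp=\one-Q$, and put
\[
 \sigma_n=\|\rho_n\|\,Q+Q^\perp\rho_nQ^\perp .
\]
Then
\[
 \|\sigma_n-\rho_n\|_1
 =\big\|\,\|\rho_n\|Q-Q\rho_n-Q^\perp\rho_nQ\,\big\|_1
 \le3\|\rho_n\|\rank Q\longrightarrow0 ,
\]
so $\Tr\sigma_n\to1$ and $\|[T,\sigma_n]\|_1\to0$. On $Q\cH$ the operator
$\sigma_n$ acts as its largest eigenvalue $\|\sigma_n\|=\|\rho_n\|$.
Therefore the projection that Lemma~\ref{lem:level} provides for
$\sigma_n$ dominates $Q$. We have thus found finite rank projections
$P\ge Q$ with $\phi(T,P)$ arbitrarily small.

Now take an orthonormal basis $\{x_m\}_{m\ge1}$ of $\cH$. Starting from
$P_0=0$, choose finite rank projections $P_m$ with
$P_m\cH\supset P_{m-1}\cH+\mathbb Cx_m$ and $\phi(T,P_m)<1/m$. They form
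a proper F\o lner sequence.
\end{proof}

\section{Averaging and strongly non-F\o lner operators}\label{sec:NF}

In this section we describe the operators that have no proper F\o lner
sequence.

\begin{theorem}[{\cite[Theorem~3.2]{LY}}]\label{thm:structure}
For $T\in\cL(\cH)$ the following are equivalent.
\begin{itemize}
\item[(i)] $T$ has no proper F\o lner sequence.
\item[(ii)] $T=A\oplus\wt T$ with respect to a decomposition
$\cH=\cH_0\oplus\wt\cH$ in which $0\le\dim\cH_0<\infty$ and $\wt T$ is
strongly non-F\o lner.
\end{itemize}
\end{theorem}

The proof rests on the next proposition. We use the Banach--Saks theorem
\cite{BS}: every bounded sequence in a Hilbert space has a subsequence
whose arithmetic means converge in norm.

\begin{proposition}\label{prop:mean}
If $T$ has a Reiter sequence, then $T$ is finite block reducible or has a
flat Reiter sequence.
\end{proposition}

\begin{proof}
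Let $\{\rho_n\}$ be a Reiter sequence. Since $\|\rho_n\|_2\le1$, we may
pass to a subsequence so that the means
$\mu_n=(\rho_1+\dots+\rho_n)/n$ converge in Hilbert--Schmidt norm to an
operator $K\ge0$. By convexity $\{\mu_n\}$ is again a Reiter sequence,
and hence $[T,K]=0$. If $K\ne0$, the spectral projection of the compact
operator $K$ for the eigenvalue $\|K\|$ is non-zero, has finite rank and
commutes with $T$. If $K=0$, then $\|\mu_n\|\le\|\mu_n\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Proposition~\ref{prop:flat}, (i) says that $T$ has no flat Reiter
sequence. By Corollary~\ref{cor:reiter}, the condition on $\wt T$ in (ii)
says that $\wt T$ has no Reiter sequence.

(i) $\Rightarrow$ (ii). The finite rank projections $P$ that commute with
$T$ have bounded ranks, for otherwise the densities $P/\rank P$ would
supply a flat Reiter sequence. Let $\cH_0$ be a reducing subspace of the
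largest finite dimension, possibly zero, and write $T=A\oplus\wt T$
accordingly. By maximality, $\wt T$ is not finite block reducible. It has
no flat Reiter sequence $\{\rho_n\}$ either, since $\{0\oplus\rho_n\}$
would be one for $T$. By Proposition~\ref{prop:mean}, $\wt T$ has no
Reiter sequence.

(ii) $\Rightarrow$ (i). Suppose that $\{\rho_n\}$ is a flat Reiter
sequence for $T$, and let $\wt\rho_n$ be the compression of $\rho_n$ to
$\wt\cH$. Then $\Tr\wt\rho_n\ge1-\|\rho_n\|\dim\cH_0\to1$, and
$[\wt T,\wt\rho_n]$ is the compression of $[T,\rho_n]$. So the densities
$\wt\rho_n/\Tr\wt\rho_n$, for large $n$, form a Reiter sequence for
$\wt T$. This contradicts (ii).
\end{proof}

\section{Characterization of finite operators}\label{sec:finite}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem~4.1]{LY}}]\label{thm:main}
For $T\in\cL(\cH)$ the following are equivalent.
\begin{itemize}
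\item[(i)] $T$ is finite.
\item[(ii)] $T$ is finite block reducible or has a proper F\o lner
sequence.
\end{itemize}
\end{theorem}

It only remains to express finiteness in terms of densities.

\begin{lemma}\label{lem:HB}
An operator $T$ is finite if and only if it has a Reiter sequence.
\end{lemma}

\begin{proof}
The set $\cD$ is the convex hull of the rank one projections, and
numerical ranges are convex by the Toeplitz--Hausdorff theorem. Since
$\Tr(\rho[T,X])=\Tr([\rho,T]X)$, it follows that
\begin{equation}\label{eq:W}
 W([T,X])=\big\{\Tr([\rho,T]X):\rho\in\cD\big\},\qquad X\in\cL(\cH).
\end{equation}
If $T$ has a Reiter sequence, $0$ is in the closure of each of these
sets. If it has none, the convex set $\{[\rho,T]:\rho\in\cD\}$ is at a
positive distance from $0$ in the trace class. The dual of the trace
class is $\cL(\cH)$, so the Hahn--Banach theorem gives an $X\in\cL(\cH)$
with $\operatorname{Re}\Tr([\rho,T]X)\ge1$ for all $\rho\in\cD$. By
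\eqref{eq:W}, $T$ is not finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T$ is finite, it has a Reiter sequence by Lemma~\ref{lem:HB}, and
Propositions~\ref{prop:mean} and~\ref{prop:flat} give (ii). Conversely,
either alternative in (ii) provides a F\o lner sequence (a constant one
in the first case). Then $T$ is finite by \eqref{eq:easy} and
Lemma~\ref{lem:HB}.
\end{proof}

Lemma~\ref{lem:HB} and Corollary~\ref{cor:reiter} also identify the
complementary class.

\begin{corollary}[{\cite[Corollary~4.2(ii)]{LY}}]
The operators that are not finite are exactly the strongly non-F\o lner
operators.
\end{corollary}

\section{Essentially hyponormal operators}\label{sec:hypo}

An operator $T$ is \emph{essentially hyponormal} if $[T^*,T]\ge K$ for
some compact selfadjoint $K$. This includes all hyponormal and all
essentially normal operators. For such $T$ a flat Reiter sequence can be
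written down from common approximate eigenvectors of $T$ and $T^*$. The
existence of these vectors is classical (compare \cite{Salinas}), and we
include the argument.

\begin{theorem}[{\cite[Theorem~5.1]{LY}}]
If $T\in\cL(\cH)$ is essentially hyponormal, then $T$ admits a proper
F\o lner sequence.
\end{theorem}

\begin{proof}
Let $\lambda$ be a boundary point of the spectrum of the image of $T$ in
the Calkin algebra, and put $S=T-\lambda\one$. In a unital Banach
algebra, a boundary point of the group of invertible elements has no left
inverse. So $S$ has no left inverse modulo the compact operators, and
therefore it is not bounded below on any closed subspace of finite
codimension. We can thus choose inductively an orthonormal sequence
$\{e_k\}$ with $\|Se_k\|\to0$. Since $[S^*,S]=[T^*,T]\ge K$ with $K$
compact,
\[
 \|S^*e_k\|^2\le\|Se_k\|^2-\ip{Ke_k}{e_k}\longrightarrow0 .
\]
Let $Q_k$ be the projection onto $\mathbb Ce_k$ and put
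$\rho_n=(Q_1+\dots+Q_n)/n$. Then $\|\rho_n\|=1/n$ and
\[
 \|[T,\rho_n]\|_1\le\frac1n\sum_{k=1}^n\|SQ_k-Q_kS\|_1
 \le\frac1n\sum_{k=1}^n\big(\|Se_k\|+\|S^*e_k\|\big)\longrightarrow0 .
\]
Proposition~\ref{prop:flat} completes the proof.
\end{proof}

\end{document}
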